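# Minimal entropies in the Goeritz groups of stabilized bridge decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every bridge decomposition of a link in a closed orientable 3-manifold, we determine the order of the minimal pseudo-Anosov entropy in the Goeritz group of its $k$-fold stabilization. It is either $1/k$ or $(\log k)/k$. For bridge spheres, the first rate occurs exactly when the link is a knot, or consists of the stabilized component and a braid axis for it having one bridge. This settles a question of Hirose, Iguchi, Kin and Koda.

## Introduction

Let $L$ be a link in a closed orientable 3-manifold $M$. A *bridge decomposition* $(L;S)$ of genus $g$ is a genus-$g$ Heegaard splitting $M=V^+\cup_S V^-$ such that $L$ meets each handlebody in a trivial tangle. Its *Goeritz group* $\mathcal G(L;S)$ consists of the elements of $\mathrm{MCG}(S,S\cap L)$ that extend over both pairs $(V^\pm,V^\pm\cap L)$. Hirose, Iguchi, Kin and Koda [HIKK] introduced this group for $g=0$. For general $g$, see Iguchi–Koda [IK].

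For a group $G$ of mapping classes, let $\ell(G)$ be the least entropy $\log\lambda(f)$ of a pseudo-Anosov element $f\in G$, with $\ell(G)=\infty$ if there is none. We write $a_k\asymp b_k$ if $a_k/b_k$ lies between two positive constants for all large $k$. For the full mapping class group of a sphere with $m$ marked points, $\ell\asymp 1/m$ by Penner [Pe] and Hironaka–Kin [HK1]. In each fixed genus $g\ge2$, Tsai [Ts] showed that $\ell\asymp(\log m)/m$. Hirose–Kin [HK2] obtained the rate $1/m$ for the group of a trivial tangle in a ball.

Let $(L;S_{(p,k)})$ be the $k$-fold stabilization of $(L;S)$ at $p\in S\cap L$. It adds $k$ bridges to the component through $p$. Theorems 0.5 and 0.6 of [HIKK] state that $\ell(\mathcal G(L;S_{(p,k)}))\asymp1/k$ for the 1-bridge sphere of the trivial knot and the 2-bridge sphere of the Hopf link. That paper ends by asking whether the same holds for every bridge sphere of every link. We know of no other case that has been decided. We answer the question for all links and in all genera.

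**Theorem 0.1.** *Let $(L;S)$ be a bridge decomposition of genus $g$, let $p\in S\cap L$, and let $K$ be the component of $L$ containing $p$. Suppose that one of the following holds.*

1. *$L=K$ and $g\le1$.*
2. *$g=0$, $L=K\cup U$, $\#(U\cap S)=2$, and $K$ is a closed braid with axis $U$.*

*Then*
$$\ell(\mathcal G(L;S_{(p,k)}))\asymp\frac1k .$$
*In every other case,*
$$\ell(\mathcal G(L;S_{(p,k)}))\asymp\frac{\log k}{k}
\qquad\text{and}\qquad
\liminf_{k\to\infty}\frac{k}{\log k}\,\ell(\mathcal G(L;S_{(p,k)}))\ge\frac1{12}.$$

**Corollary 0.2.** *For bridge spheres in $S^3$, the rate is $1/k$ for every knot. It is $(\log k)/k$ for every link with at least three components, and for every two-component link with linking number zero.*

For example, the 2-bridge spheres of the Hopf link and the Whitehead link give different rates, although the marked points are distributed among the components in the same way. We also show that the constant in the upper bound for knots must depend on the knot.

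**Theorem 0.3.** *There are a constant $c>0$ and knots $K_1,K_2,\ldots$ in $S^3$ such that $\ell(\mathcal G(K_r;S))\ge cr/n$ for every $n$-bridge sphere $S$ of $K_r$.*

The upper bounds are proved in Section 2. We send a wave along a diagram of $K$ and compose the resulting motion with boundedly many Dehn twists. Combining a shift with local twists goes back to Penner [Pe].

The lower bounds are proved in Section 3. As in Tsai [Ts], the factor $\log k$ comes from a separatrix of bounded period. For $g\ge2$, her theorem already gives a lower bound of this order. Her Lefschetz argument does not apply when $S-(L-K)$ is an annulus. There we find the separatrix by combining a theorem of Friedl–Vidussi on twisted Alexander polynomials with a fixed point lemma of Franks. Section 4 completes the proofs.

We work in the smooth category, except that pseudo-Anosov homeomorphisms have their usual singularities. A regular neighborhood of $Y$ is denoted by $\nu(Y)$. Unless stated otherwise, constants may depend on $(L;S)$ and $p$, but not on $k$.

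## 1. Preliminaries

Let $(L;S)$, $p$ and $K$ be as in Theorem 0.1. Set
$$L_0=L-K,\qquad P=S\cap L_0,\qquad S_0=S-P.$$

### 1.1. Diagrams and stabilizations

A *shadow* of an arc $\alpha$ of $L\cap V^\pm$ is an arc $a\subset S$ such that $a\cup\alpha$ bounds a disk in $V^\pm$ meeting $L$ only in $\alpha$ and $S$ only in $a$.

Fix a collar $S\times[-2,2]$ meeting $L_0$ in $P\times[-2,2]$, with height $z$ positive in $V^+$. A *diagram of $K$* is a knot diagram $D$ on $S_0$ that defines, in the collar, a knot isotopic to $K$ in $M-L_0$. Its *edges* are the arcs between crossings, or all of $D$ if there are no crossings.

A *division* of $D$ cuts it into arcs, called alternately *over* and *under*. We require that at each crossing the upper strand lie inside an over arc and the lower strand inside an under arc. Push the over arcs slightly into $V^+$, push the under arcs into $V^-$, and add $L_0$. Then $S$ is a bridge surface for the resulting link. Indeed, the over arcs are disjoint and embedded, so an isotopy of $S_0$ moves them off the shadows of $L_0\cap V^+$, and similarly for the under arcs. The given decomposition $(L;S)$ arises in this way from shadows of the arcs of $K$.

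Inserting a short under arc into an over arc, or conversely, is a stabilization along $K$. The inserted arc can be slid along the arc containing it, past any crossings, through links transverse to $S$. Also, inserting an under arc at the end of an over arc is the same as inserting an over arc at the start of the next under arc. Thus, up to homeomorphism, the result does not depend on the place of insertion (cf. [JKOT]), and $k$ insertions turn $(L;S)$ into $(L;S_{(p,k)})$.

Stable equivalence of bridge decompositions is classical [Bi, Zu]. We need a version in which only $K$ is stabilized.

**Lemma 1.1.** *Let $D$ be a diagram of $K$. Every division of $D$ with sufficiently many division points on each edge gives a decomposition homeomorphic to $(L;S_{(p,k)})$ for some $k$.*

*Proof.* Call two divided diagrams *equivalent* if their decompositions become homeomorphic, respecting $K$, after stabilizations along $K$. A division of a fixed diagram is determined by the number of division points on each edge, and the parities of these numbers are prescribed. Hence any two divisions of one diagram are equivalent.

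An *overpass move* replaces an arc $a$ of a diagram by an arc $a'$, where $a\cup a'$ is a simple closed curve bounding a disk in $V^+-L_0$, and both arcs cross over everything they meet. An *underpass move* is defined symmetrically. Each Reidemeister move is a move of one of these kinds.

Choose graphs $\Gamma^\pm\subset V^\pm$, each consisting of a spine of $V^\pm$ and an edge running to every arc of $L_0\cap V^\pm$, so that
$$M-(L_0\cup\Gamma^+\cup\Gamma^-)=S_0\times\mathbb R .$$
A generic isotopy of a knot in $M-L_0$ crosses edges of $\Gamma^\pm$ finitely many times. Each such crossing is an overpass or underpass move across a disk dual to the edge. Therefore any two diagrams of $K$ are related by these moves and isotopies of $S_0$.

Given an overpass move, place division points on the common part of the two diagrams so that they divide both, with $a$ and $a'$ inside over arcs. The disk bounded by $a\cup a'$ misses the other pushed-in arcs. It therefore gives an isotopy between the two links supported in the interior of $V^+$. Underpass moves are treated in the same way.

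Thus all divided diagrams of $K$ are equivalent. In particular, some division of $D$ gives a stabilization of $(L;S)$ along $K$. So does every division with at least as many points on each edge. ∎

**Lemma 1.2** ([HIKK, Section 4]). *Let $a^+$ and $a^-$ be shadows of arcs in $V^+$ and $V^-$ that meet only in one common endpoint. Then the Dehn twist about $\partial\nu(a^+\cup a^-)$ lies in the Goeritz group.*

Indeed, this curve bounds a disk meeting $L$ once on each side of $S$, and the twist extends along these disks.

### 1.2. Pseudo-Anosov maps

Let $f$ be a pseudo-Anosov homeomorphism of a closed genus-$g$ surface with $m$ marked points. Penner [Pe] proved that
$$\log\lambda(f)\ge\frac{\log2}{12g-12+4m}.\tag{1.1}$$

For essential simple closed curves $\gamma$ and $\delta$, we have $i(f^j(\gamma),\delta)^{1/j}\to\lambda(f)$ by [FLP, Exposé 12]. In any Riemannian metric, the length of a curve is at least a constant times its intersection number with $\delta$, since $\delta$ has a collar free of marked points. Hence, if a diffeomorphism $\psi$ represents the class of $f$, then for every $J\ge1$
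$$\lambda(f)^J\le\sup_A\|d\psi^J\|.\tag{1.2}$$
Here $A$ is any compact $\psi$-invariant subsurface containing an essential curve, equipped with any Riemannian metric.

We say that $f$ *fixes a separatrix* if it fixes a point, possibly regular or marked, together with a half-leaf of an invariant foliation issuing from it. A fixed point at which no separatrix is fixed has index $+1$; see the proof of [Ts, Lemma 3.1].

### 1.3. Composing with Dehn twists

Let $\tau_c$ denote the Dehn twist about $c$. The next lemma is a version for several curves of results of Long–Morton [LM] and Fathi [Fa]. We follow the Dehn surgery approach of [LM].

**Lemma 1.3.** *Let $f$ be a mapping class of a compact orientable surface $F$ with $\partial F\neq\emptyset$ and $\chi(F)<0$. Let $c_1,\ldots,c_u$ be disjoint essential curves, with $u\ge1$. Suppose that every essential curve has positive intersection number with some $f^j(c_a)$. Then $\tau_{c_1}^{e_1}\cdots\tau_{c_u}^{e_u}f$ is pseudo-Anosov for some integers $e_a$ with $|e_a|\le7$.*

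*Proof.* By giving some curves the exponent $0$, we may assume that the $c_a$ lie in distinct $f$-orbits. Put $c=\bigcup c_a$. Let $W$ be the mapping torus of $f$ with a neighborhood of $c\times\{0\}$ removed, and let $F'=W\cap(F\times\{0\})$. Cutting $W$ along $F'$ gives $F\times[0,1]$. Thus $F'$ is incompressible and $W$ is irreducible.

Let $T\subset W$ be an incompressible torus meeting $F'$ minimally. Since $\pi_1F$ is free, $T$ meets $F'$, and it is cut into incompressible annuli in $F\times[0,1]$. By Waldhausen [Wa], each annulus is vertical or is parallel into one end. By minimality, an annulus of the second kind turns back around one of the removed curves.

If all the annuli are vertical, then $f$ permutes the curves of $T\cap F'$ up to isotopy. They miss every $f^j(c_a)$, so they are peripheral, and $T$ is boundary parallel.

Otherwise, follow $T$ from one turning annulus to the next, through $j\ge0$ vertical annuli. For some $a$ and $b$, we find that $f^j(c_a)=c_b$ and that $c_a,f(c_a),\ldots,f^j(c_a)$ can all be made disjoint from $c$. Then $a=b$. If $j>0$, the whole orbit of $c_a$ misses $c$, contradicting the hypothesis applied to $c_a$. Hence there are no vertical annuli, and $T$ is parallel to some $\partial\nu(c_a)$. Thus $W$ is atoroidal.

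If $W$ were Seifert fibered, $F'$ would be horizontal and would cut $W$ into an $I$-bundle. The fundamental group of each component of $F'$ would then have index at most two in $\pi_1F$, whereas the index is infinite. So $W$ is hyperbolic by Thurston's theorem.

Choose disjoint open horoball neighborhoods of the cusps on whose boundaries all slopes have length at least $1$. The mapping torus of $\prod\tau_{c_a}^{e_a}f$ is obtained by filling each $\partial\nu(c_a)$ along $\mu_a+e_al_a$, where $\mu_a$ is the meridian and $l_a$ is the suitably oriented fiber slope. For each $a$, at most $13$ of these slopes have length at most $2\pi$. Choose $|e_a|\le7$ to avoid them. Filling cusps along slopes longer than $2\pi$ gives a hyperbolic manifold, by the Gromov–Thurston theorem and geometrization (see [FKP, Theorem 1.1]). Its monodromy is therefore pseudo-Anosov. ∎

## 2. Pseudo-Anosov elements with small entropy

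This section proves the upper bounds in Theorem 0.1.

**Theorem 2.1.** *For all large $k$, the group $\mathcal G(L;S_{(p,k)})$ contains a pseudo-Anosov element of entropy $O((\log k)/k)$. Under condition (1) or (2) of Theorem 0.1, it contains one of entropy $O(1/k)$.*

### 2.1. The choice of a diagram

A diagram $D$ is *filling* if every component of $S-D$ is a disk containing at most one point of $P$. The inclusion of the graph $D$ in $S_0$ is then surjective on $\pi_1$.

We call $D$ *monotone* if it lies in the interior of a compact annulus or torus $A\subset S_0$ that has a fibration $\vartheta:A\to S^1$ with no critical points along $D$.

**Lemma 2.2.** *The knot $K$ has a filling diagram. Under condition (1) or (2), it has a diagram that is both filling and monotone.*

*Proof.* Any diagram can be made filling by second Reidemeister moves.

Suppose that $g=0$ and that (1) or (2) holds. In case (2) we have $S^3-U=S_0\times\mathbb R$, where $S_0$ is an annulus. In case (1), Alexander's theorem supplies a braid axis. In either case $K$ has a closed braid diagram in an annulus. This diagram is connected and separates the two ends of the annulus, so it is filling.

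Suppose that $g=1$ and $L=K$. We use the usual passage from rectangular diagrams to braids [Cr]. Write $S=(\mathbb R/\mathbb Z)^2$ so that horizontal circles bound disks in $V^+$. Isotope an oriented diagram to a union of horizontal and vertical segments, with the horizontal ones on distinct circles and on top at every crossing. We may assume that at least two very short horizontal segments point left.

Replace each left-pointing segment by the complementary arc of its circle, using an overpass move. Then tilt the vertical segments slightly. The result is monotone and meets a generic vertical circle at least twice. Near one such circle, perform a second Reidemeister move across each gap between cyclically adjacent strands, keeping the diagram monotone. The resulting connected graph carries two homologically independent loops, so its complementary regions are disks. ∎

### 2.2. A wave along the knot

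Fix an oriented diagram $D$ given by Lemma 2.2. Let $\xi$ be an odd nondecreasing function with $\xi'(0)>0$ and $\xi=1$ on $[1/2,\infty)$. After an isotopy, there are disjoint *boxes* $Q_0,\ldots,Q_r\subset S_0$ with coordinates $(\sigma,x)\in[-1,1]\times[-2,2]$ such that
$$D\cap Q_0=\{x=1\},\qquad D\cap Q_i=\{x=\pm\xi(\sigma)\}\quad(i\ge1).$$
We require that every crossing lie in a box and that $\sigma$ increase along $D$.

Replace the two strands in each $Q_i$, $i\ge1$, by the lines $x=\pm1$. This turns $D$ into a union $C$ of disjoint oriented circles. Choose a vector field $X$ on $S$ that vanishes on $P$, is positively tangent to $C$, and equals $\partial_\sigma$ in the boxes. Rescale it outside the boxes so that the travel time along $C$ from each center line $\{\sigma=0\}$ to the next is an integer. Let $T$ be the sum of these times, and let $\varphi_t$ be the flow of $X$.

In the monotone case, we choose the boxes in $A$, over disjoint intervals of $S^1$. We reparametrize $S^1$ as a circle of integer length so that $\vartheta-\sigma$ is an integer constant on each box. We then take $X$ tangent to $\partial A$ with $d\vartheta(X)=1$ on $A$. The travel times are automatically integers.

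For a large integer $n$, write $n=NT+\rho$ with $0\le\rho<T$. In the boxes put $s=N\sigma$. By the choice of travel times, $s$ modulo $1$ extends to a function $s:C\to\mathbb R/\mathbb Z$ with $Xs=N$.

Fix a function $\eta$ supported in $[-1,1]$ with $0\le\eta\le1$, $\eta(0)=1$ and $|\eta'|\le2$. Fix a nondecreasing function $\zeta$ that is $0$ for $s\le-1$ and $1$ for $s\ge1$. For $t\in\mathbb R$, define a curve $K(t)$ in the collar as follows.

- Outside the boxes, it lies over $C$ at height $z=\sin2\pi(s-t)$.
- Over $Q_0$, it is given by $x=1$ and $z=\sin2\pi(s+\rho\zeta(s)-t)$.
- Over $Q_i$, $i\ge1$, it consists of the two arcs
$$x=\pm\xi(s),\qquad z=\sin2\pi(s-t)\pm\varepsilon_i\eta(s)/10,$$
where $\varepsilon_i\in\{1,-1\}$ is chosen to reproduce the crossing of $D$.

At a crossing the two heights differ by $1/5$, so $K(t)$ is embedded. Also $K(t+1)=K(t)$. The diagram of $K(t)$ is independent of $t$ and isotopic to $D$, and we again call it $D$.

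At a zero of $z$ over $Q_i$, $i\ge1$, we have $|\sin2\pi(s-t)|\le1/10$, and hence
$$|2\pi\cos2\pi(s-t)|>6>|\eta'(s)|/10 .$$
It follows that $K(t)$ meets $S$ transversely in exactly $2n$ points. These points move forward along $D$ with positive speed, and each advances two places in unit time.

At $t=0$, the two strands of each crossing are on opposite sides of $S$. Thus $K(0)$ comes from a division of $D$ with at least $N$ points on each edge. By Lemma 1.1, for large $n$ we may identify
$$(L_0\cup K(0);S)=(L;S_{(p,k)}),\qquad k=n-\tfrac12\#(K\cap S).$$
Every large $k$ occurs, and $N\asymp k$. Write $\mathcal G$ for the Goeritz group of this decomposition.

By a partition of unity, extend the velocities of the points of $K(t)\cap S$ to a vector field $Y_t$ on $S$, of period $1$ in $t$, with the following properties.

- It equals $X/N$ outside compact subsets of the regions $\{|s|<2,\ |x|<2\}$ in the boxes.
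- It satisfies $ds(Y_t)>0$ in the boxes.
- In the coordinates $(s,x)$ it is independent of $N$, although it may depend on $\rho$.

Let $f_t$ be the isotopy generated by $Y_t$. It extends to an isotopy of $M$ that preserves $S$ and $L_0$ and carries $K(0)$ to $K(t)$. Hence
$$f:=f_2\in\mathcal G .$$
On the part $2\le s\le N-2$ of a box, $f$ is the translation $s\mapsto s+2$.

### 2.3. The twisting curves

In the part $s\ge2$ of a box, the under arcs lie over the intervals $[j-\frac12,j]$ and the over arcs over $[j,j+\frac12]$, for $j\in\mathbb Z$. Put $I(j,x)=[j-\frac12,j+\frac12]\times\{x\}$. We take thin disk neighborhoods of the following arcs, written in the coordinates $(s,x)$.

- In $Q_0$, take $I(10,1)$ and $I(13,1)$.
- In $Q_i$, $i\ge1$, take $I(10,-1)$ and $([11.5,12]\times\{1\})\cup a_i$. Here $a_i$ is the polygonal arc with vertices
$$(12,1),\ (11.9,0),\ (11.9,-1.5),\ (12.6,-1.5),\ (12.6,0),\ (12.5,1).$$

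The arc $a_i$ is obtained from the over arc $[12,12.5]\times\{1\}$ by sliding it across the over arc $[12,12.5]\times\{-1\}$. It is therefore a shadow. By Lemma 1.2, the twists about the boundaries $c_1,\ldots,c_u$ of all these disks lie in $\mathcal G$. The disks are disjoint, lie in $9<s<14$, and have width less than $3/2$ in the $s$-direction.

**Lemma 2.3.** *For large $n$, every essential curve on the marked surface $S$ has positive intersection number with some $f^j(c_a)$.*

*Proof.* Let $\mathcal D$ be the family of images of our disks under all powers of $f$. Label the points of $K(0)\cap S$ by $\mathbb Z/2n$, in order along the knot, so that the two disks in $Q_0$ contain $\{0,1,2\}$ and $\{6,7,8\}$. The map $f$ adds $4$ to the labels. Thus the marked points in each member of $\mathcal D$ form a triple $\{2j,2j+1,2j+2\}$. Every such triple occurs for an image of a disk in $Q_0$.

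Suppose that an essential curve $\gamma$ has intersection number zero with the boundary of every member of $\mathcal D$.

First, $\gamma$ cannot be isotoped into a member of $\mathcal D$. Otherwise it would enclose exactly two or three points of a triple. These include an end point of the triple, say $2j+2$. A disk containing $\{2j+2,2j+3,2j+4\}$ would then share exactly one marked point with the disk bounded by $\gamma$. The two disks are neither nested nor disjoint, and together they miss some marked points. Their boundaries must therefore intersect, a contradiction. Consequently each member of $\mathcal D$ can be isotoped off $\gamma$, fixing the marked points.

Pass to the universal cover of $S_0$. Call two lifts of points of $K(0)\cap S$ *equivalent* if they lie in the same component of the complement of the preimage of $\gamma$. The three marked points in any lift of a member of $\mathcal D$ are equivalent.

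Let $a$ be a segment of $D$ between consecutive marked points in one of the two disks in $Q_0$. The isotopy $f_t$ fixes $P$ and moves the ends of $a$ along $D$. Hence $f^j(a)$ is homotopic in $S_0$, relative to its ends, to the segment of $D$ between those ends. It follows that all the marked points along any one lift of the immersed curve $D$ are equivalent.

Now consider a lift of a box $Q_i$, $i\ge1$. The arcs $a_i$ and $[11.5,12]\times\{-1\}$ cross exactly once. Each lies in a member of $\mathcal D$, the second because $f(I(10,-1))=I(12,-1)$. Isotope them separately off $\gamma$, and lift the isotopies. Since marked points stay fixed, the intersection number modulo $2$ of the lifted arcs is unchanged, so they still meet. Therefore the marked points on the two strands through the lifted box are equivalent.

Since $D$ is filling, its preimage is connected. Thus all the lifted marked points are equivalent. So one component $Y$ of $S_0-\gamma$ contains $K(0)\cap S$, and $\pi_1Y\to\pi_1S_0$ is onto. Surjectivity forces $\gamma$ to separate, and the other side to be a disk with at most one point of $P$. This contradicts the assumption that $\gamma$ is essential. ∎

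### 2.4. The entropy estimate

*Proof of Theorem 2.1.* By Lemmas 1.3 and 2.3, there are integers $|e_a|\le7$ such that
$$\psi=\tau_{c_1}^{e_1}\cdots\tau_{c_u}^{e_u}f$$
represents a pseudo-Anosov element of $\mathcal G$. We realize the twists by fixed diffeomorphisms in the coordinates $(s,x)$, with disjoint supports of width less than $3/2$.

Let $Z$ be the union of the regions $|s|\le15$ in the boxes. Outside $Z$ we have $\psi=\varphi_{2/N}$. On $Z$, the expression for $\psi$ in the coordinates $(s,x)$ belongs to a finite list independent of $N$.

There is a constant $\kappa>0$ such that
$$s(\psi(y))\ge s(y)+\kappa\qquad(y\in Z).$$
Indeed, if $f(y)$ is outside the supports of the twists, this follows from $ds(Y_t)>0$. Otherwise $f$ increases $s$ by $2$, and the twist decreases it by less than $3/2$.

Thus an orbit that enters $Z$ leaves it after a bounded number of steps. It then travels along the same box, with $s$ increasing by $2$ at each step. Set $J=\lfloor N/4\rfloor$. For large $N$, an orbit segment of length $J$ passes through $Z$ at most once. At each point we therefore have
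$$d\psi^J=d\varphi_{t'}\circ B\circ d\varphi_t,\qquad 0\le t,t'\le1.\tag{2.1}$$
Here $B$ is the identity or the derivative of the passage through $Z$, which is uniformly bounded in the coordinates $(s,x)$.

In the coordinates $(\sigma,x)$, the norm of $B$ is $O(N)$. Hence $\|d\psi^J\|=O(N)$ in a fixed metric on $S$, and (1.2) gives $\log\lambda(\psi)=O((\log N)/N)$.

In the monotone case, $A$ is invariant under $\psi$. Fix a nowhere vanishing 1-form $\omega$ on $A$ with $\omega(X)=0$, and use the metric $N^2d\vartheta^2+\omega^2$. For $0\le t\le1$, the map $\varphi_t$ preserves $d\vartheta$ and multiplies $\omega$ by a bounded function. In the boxes, the metric is uniformly equivalent to $ds^2+dx^2$. All three factors in (2.1) are thus uniformly bounded, and (1.2) gives $\log\lambda(\psi)=O(1/N)$. Since $N\asymp k$, the theorem follows. ∎

## 3. Periodic separatrices and lower bounds

### 3.1. The entropy forced by a periodic separatrix

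The following lemma sharpens the counting in [Ts, Section 3], so that the period does not affect the leading term.

**Lemma 3.1.** *Let $f$ be a pseudo-Anosov homeomorphism of a closed genus-$g$ surface with $m$ marked points. Suppose that $f^q$ fixes a separatrix, and put $R=6m+18g+3q$. Then*
$$\log\lambda(f)\ge\frac{\log(R/q)-\log\log(R/q)}{R}.$$

*Proof.* Let $y$ be the origin of the fixed separatrix. Let $\mathcal O$ consist of the marked points, the singular points and the orbit of $y$. By the Euler–Poincaré formula, there are at most $m+4g-4$ unmarked singularities. The same formula shows that the number of stable separatrices issuing from $\mathcal O$ is
$$\Pi=2\#\mathcal O+4g-4\le4m+12g+2q .$$

We use a standard construction of a Markov partition (cf. [FLP, Exposés 9 and 10]). Take initial segments of a common small length on all these stable separatrices. Choose the length so that their tips lie on no unstable separatrix from $\mathcal O$. Follow each unstable separatrix from $\mathcal O$ until it first meets one of these segments. Then prolong each stable segment until it meets one of the unstable segments.

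The stable segments are mapped into one another by $f$, and the unstable ones by $f^{-1}$. Together they cut the surface into the rectangles of a Markov partition. There are $2\Pi$ corners at $\mathcal O$, and two at each of the $2\Pi$ tips. So the number of rectangles is $3\Pi/2\le R$.

The transition graph is strongly connected and has spectral radius $\lambda=\lambda(f)>1$. Since $f^q$ preserves every sector at $y$, some rectangle overlaps its image under $f^q$. The graph therefore contains a simple cycle of length at most $q$.

As $\lambda>1$, some edge outside this cycle starts at a vertex $v$ of the cycle. Following it by a shortest path back to $v$ gives a second first-return loop at $v$, of length at most $R$. Counting concatenations of the two loops gives $\lambda^{-q}+\lambda^{-R}\le1$. Hence
$$q\log\lambda\ge1-\lambda^{-q}\ge\lambda^{-R}.$$
Thus $w=R\log\lambda$ satisfies $we^w\ge R/q>e$, which implies the assertion. ∎

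### 3.2. The case of negative Euler characteristic

**Proposition 3.2.** *Suppose that $\chi(S_0)<0$. There is a number $q_0$, depending only on $g$ and $\#P$, with the following property. If a homeomorphism $f$ of $S$ preserves $P$ and is pseudo-Anosov relative to some finite set containing $P$, then $f^q$ fixes a separatrix for some $1\le q\le q_0$.*

*Proof.* Let $B\in GL_b(\mathbb Z)$ be the action of $f$ on $H_1(S,P)$, with eigenvalues $\mu_1,\ldots,\mu_b$. By Dirichlet's approximation theorem, there is $q\ge1$, bounded in terms of $b$, such that $\cos(q\arg\mu_j)>1-1/b$ for all $j$. Since $\prod|\mu_j|=1$, we get
$$\operatorname{tr}B^q>(1-1/b)\sum_j|\mu_j|^q\ge b-1 .$$
The Lefschetz number of $f^q$ on the pair $(S,P)$ is therefore
$$\chi(S_0)+b-\operatorname{tr}B^q<0 .$$
This number is the sum of the indices of all fixed points of $f^q$, minus the number of fixed points in $P$. So some fixed point has index different from $+1$, and a separatrix is fixed there. ∎

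### 3.3. The case of an annulus

We use two known results.

**Franks' lemma** [Fr, Proposition 1.3]. Let $h$ be an orientation-preserving homeomorphism of the plane. Suppose that there are open disks $U_0,\ldots,U_j=U_0$, with $j\ge1$, any two of which are equal or disjoint, such that $h(U_i)\cap U_i=\emptyset$ and $h(U_i)\cap U_{i+1}\ne\emptyset$ for $0\le i<j$. Then $h$ has a fixed point.

**The Friedl–Vidussi theorem** [FV, Theorem 1.1]. Let $E$ be a compact connected orientable 3-manifold with toroidal boundary, and let $0\ne\phi\in H^1(E;\mathbb Z)$ be a class not induced by a fibration over $S^1$. Then the twisted Alexander polynomial of $(E,\phi)$ vanishes for some finite quotient of $\pi_1E$. Equivalently, there is a finite regular cover $E'\to E$ such that $H_1(E'\times_EE_\phi;\mathbb Q)$ is not a torsion module over $\Lambda=\mathbb Q[t^{\pm1}]$. Here $E_\phi$ is the infinite cyclic cover given by $\phi$, and $t$ is its deck transformation.

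The next lemma is a standard consequence of Franks' lemma.

**Lemma 3.3.** *Let $h$ be a lift to $\mathbb R\times[0,1]$ of a topologically transitive homeomorphism of the closed annulus that is isotopic to the identity. Let $\theta$ be the first coordinate. If $h$ has no fixed point, then as $j\to\infty$ the function $\theta\circ h^j-\theta$ tends uniformly to $+\infty$ or uniformly to $-\infty$.*

*Proof.* Tile the annulus by rectangles so small that each lifted tile is disjoint from its image. Choose lifts $U_1,\ldots,U_l$ of the open tiles. Form a graph with an edge of weight $w$ from $i$ to $i'$ whenever $h(U_i)$ meets $U_{i'}+(w,0)$. By transitivity, this finite graph is strongly connected.

By Franks' lemma, no closed walk has weight zero. Closed walks of opposite signs could be repeated and joined to give one of weight zero. So all cycles have weights of the same sign, and the weight of a walk tends uniformly to infinity with its length, with that sign. The points whose orbits avoid the edges of the tiles are dense. Their displacements differ from weights of walks by a bounded amount, and the lemma follows by continuity. ∎

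**Proposition 3.4.** *Let $L=K\cup U\subset S^3$, where $U$ is unknotted and $K$ is not a closed braid with axis $U$. There is $q\ge1$, depending only on $(K,U)$, with the following property. Let $S$ be any bridge sphere of $L$ with $\#(U\cap S)=2$, and let $f$ be a pseudo-Anosov homeomorphism in $\mathcal G(L;S)$ preserving $U\cap S$. Then $f^q$ fixes a separatrix.*

*Proof.* Let $E=S^3-L$, the interior of the link exterior. Let $\phi\in H^1(E;\mathbb Z)$ be the linking number with $U$.

Suppose that $\phi$ were induced by a fibration of the exterior. Since $\phi$ vanishes on the meridian of $K$, the fibers would meet $\partial\nu(K)$ in meridians. The fibration would extend over $\nu(K)$ to a fibration of the solid torus $S^3-\nu(U)$ transverse to $K$. Its fibers are disks, so $K$ would be a closed braid with axis $U$. Hence $\phi$ is not a fibered class.

Take a cover $E'$ given by the Friedl–Vidussi theorem. By transfer, any further finite cover has the same property, so we may assume that $\pi_1E'$ is characteristic in $\pi_1E$. Put $\widetilde E=E'\times_EE_\phi$. Then
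$$H:=H_1(\widetilde E;\mathbb Q)/\text{torsion}\cong\Lambda^d$$
for some $d\ge1$, which does not depend on $S$. We show that $q=2d$ works.

Let $F=S-L$, and let $\widetilde F$ be its preimage in $\widetilde E$. Up to homotopy, $E$ is obtained from $F$ by attaching cells of dimension at least two. So the natural map
$$\pi:H_1(\widetilde F;\mathbb Q)\to H=\Lambda^d$$
is onto.

Blow up the two points of $U\cap S$ to circles of directions, obtaining a closed annulus $A$. The map $f^2$ fixes both points, and it extends to a homeomorphism of $A$ isotopic to the identity. Over $F$, the cover $E_\phi$ is induced by the universal cover $\mathbb R\times[0,1]$ of $A$. This gives a function $\theta$ on $\widetilde F$ with $\theta\circ t=\theta+1$.

**Claim.** *There is a constant $c$ such that, for every 1-cycle $z$ in $\{u\le\theta\le v\}\subset\widetilde F$, the entries of $\pi(z)$ involve only powers $t^i$ with $u-c\le i\le v+c$.*

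To prove this, deformation retract $F$ to a finite graph $\Gamma$, changing $\theta$ by a bounded amount. Since $\Lambda$ is a principal ideal domain, the cycles form a direct summand of the finitely generated free module $C_1(\widetilde\Gamma;\mathbb Q)$. Hence $\pi$ extends to a $\Lambda$-linear map $C_1(\widetilde\Gamma;\mathbb Q)\to\Lambda^d$. This map is given by a single matrix of Laurent polynomials, which proves the claim.

Extend $f^2$ to $(S^3,L)$. The extension preserves the orientation of $U$, and hence preserves $\phi$. It therefore lifts to a homeomorphism $\widetilde f$ of $\widetilde E$ that commutes with $t$ and preserves $\widetilde F$. The determinant of $\widetilde f$ on $H$ is a unit of $\Lambda$, so it is a nonzero rational multiple of some $t^a$. Consequently
$$h=t^{-a}\widetilde f^{\,d}$$
acts on $H$ with determinant in $\mathbb Q^\times$. Its restriction to $\widetilde F$ covers a lift of $f^{2d}$ to $\mathbb R\times[0,1]$, which we also call $h$.

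Suppose that this lift has no fixed point. Pseudo-Anosov maps are transitive, so Lemma 3.3 applies. Choose cycles in $\widetilde F$ that map to the basis of $H$, and apply the claim to their images under $h^j$. For large $j$, all entries of the matrix of $h^j$ on $H$ involve only positive powers of $t$, or all involve only negative powers. Its determinant is then not a nonzero constant, a contradiction.

Thus $f^{2d}$ has a fixed point in $A$. If it lies on $\partial A$, then $f^{2d}$ fixes a direction at a point of $U\cap S$, and so it fixes the separatrices there. Otherwise $f^{2d}$ has at least three fixed points on the sphere. Their indices, together with those of any other fixed points, sum to $2$. So some index is not $+1$, and again a separatrix is fixed. ∎

## 4. Asymptotic behavior of the minimal entropies

*Proof of Theorem 0.1.* Under condition (1) or (2), the assertion follows from Theorem 2.1 and Penner's bound (1.1).

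Suppose that neither condition holds. Since $\#P$ is even, either $\chi(S_0)<0$, or $g=0$ and $L=K\cup U$ is as in Proposition 3.4 with $\#(U\cap S)=2$. Stabilization at $p$ changes neither $g$ nor $\#P$.

For large $k$, the component $K$ has more bridges than any other, so every element of $\mathcal G(L;S_{(p,k)})$ preserves $P$. By Proposition 3.2 or 3.4, every pseudo-Anosov element has a power $f^q$ fixing a separatrix, with $q$ bounded independently of $k$ and $f$. There are $2k+O(1)$ marked points, so Lemma 3.1 applies with $R=12k+O(1)$. It gives
$$\ell(\mathcal G(L;S_{(p,k)}))\ge(1-o(1))\frac{\log k}{12k}.$$
Theorem 2.1 supplies an upper bound of the same order. ∎

Corollary 0.2 follows because a closed braid has nonzero linking number with its axis.

*Proof of Theorem 0.3.* Let $K_r$ be the connected sum of the $(2,3^i)$-torus knots for $1\le i\le r$. Its double branched cover $Y$ has fundamental group $\mathbb Z/3*\mathbb Z/9*\cdots*\mathbb Z/3^r$. Every automorphism of this group carries each factor to a conjugate of itself. Its square therefore acts trivially on $H_1(Y;\mathbb F_3)=\mathbb F_3^r$.

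Let $S$ be an $n$-bridge sphere, and let $f\in\mathcal G(K_r;S)$ be pseudo-Anosov. Let $F'\subset Y$ be the preimage of $S-K_r$, and let $f'$ be a lift of $f$ to $F'$. Since $f'$ extends over $Y$, the surjection $H_1(F';\mathbb F_3)\to H_1(Y;\mathbb F_3)$ is invariant under $(f')^2$. Hence the fundamental group of the mapping torus $W$ of $(f')^2$ needs at least $r$ generators.

By Gelander [Ge], the rank of the fundamental group of a finite-volume hyperbolic 3-manifold is at most a universal constant $c_0$ times its volume. By Kojima–McShane [KM, Theorem 1], the volume of a pseudo-Anosov mapping torus is at most $3\pi|\chi|$ times the entropy, where $\chi$ is the Euler characteristic of the fiber. Since $|\chi(F')|<4n$, we obtain
$$r\le c_0\operatorname{vol}(W)\le24\pi c_0\,n\log\lambda(f).\qquad∎$$

Theorem 0.1 determines the order in every case, but our arguments do not determine the leading constants.

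**Question 4.1.** Does $k\,\ell(\mathcal G(L;S_{(p,k)}))$ converge in cases (1) and (2)? Does $\frac{k}{\log k}\,\ell(\mathcal G(L;S_{(p,k)}))$ converge in the other cases, and does its limit depend on the link?

## References

[Bi] J. S. Birman, *On the stable equivalence of plat representations of knots and links*, Canad. J. Math. 28 (1976).

[Cr] P. R. Cromwell, *Embedding knots and links in an open book I: Basic properties*, Topology Appl. 64 (1995).

[Fa] A. Fathi, *Dehn twists and pseudo-Anosov diffeomorphisms*, Invent. Math. 87 (1987).

[FLP] A. Fathi, F. Laudenbach and V. Poénaru, *Travaux de Thurston sur les surfaces*, Astérisque 66–67 (1979).

[Fr] J. Franks, *Generalizations of the Poincaré–Birkhoff theorem*, Ann. of Math. 128 (1988).

[FV] S. Friedl and S. Vidussi, *A vanishing theorem for twisted Alexander polynomials with applications to symplectic 4-manifolds*, J. Eur. Math. Soc. 15 (2013); arXiv:1205.2434.

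[FKP] D. Futer, E. Kalfagianni and J. S. Purcell, *Dehn filling, volume, and the Jones polynomial*, J. Differential Geom. 78 (2008).

[Ge] T. Gelander, *Volume versus rank of lattices*, J. Reine Angew. Math. 661 (2011).

[HK1] E. Hironaka and E. Kin, *A family of pseudo-Anosov braids with small dilatation*, Algebr. Geom. Topol. 6 (2006).

[HIKK] S. Hirose, D. Iguchi, E. Kin and Y. Koda, *Goeritz groups of bridge decompositions*, arXiv:2004.03098.

[HK2] S. Hirose and E. Kin, *The asymptotic behavior of the minimal pseudo-Anosov dilatations in the hyperelliptic handlebody groups*, Q. J. Math. 68 (2017).

[IK] D. Iguchi and Y. Koda, *Distance and the Goeritz groups of bridge decompositions*, arXiv:2105.00631.

[JKOT] Y. Jang, T. Kobayashi, M. Ozawa and K. Takao, *Stabilization of bridge decompositions of knots and bridge positions of knot types*, RIMS Kôkyûroku (2019).

[KM] S. Kojima and G. McShane, *Normalized entropy versus volume for pseudo-Anosovs*, Geom. Topol. 22 (2018); arXiv:1411.6350.

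[LM] D. D. Long and H. R. Morton, *Hyperbolic 3-manifolds and surface automorphisms*, Topology 25 (1986).

[Pe] R. C. Penner, *Bounds on least dilatations*, Proc. Amer. Math. Soc. 113 (1991).

[Ts] C.-Y. Tsai, *The asymptotic behavior of least pseudo-Anosov dilatations*, Geom. Topol. 13 (2009); arXiv:0810.0261.

[Wa] F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968).

[Zu] A. Zupan, *Bridge and pants complexities of knots*, J. Lond. Math. Soc. 87 (2013).
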